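\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[An elementary approach to electrostatic $\delta$-shell interactions]
{An elementary approach to the spectral properties of Dirac operators with
electrostatic $\delta$-shell interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dirac operators $A_\eta$ with an electrostatic $\delta$-shell interaction of strength
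$\eta\neq\pm2c$ on a compact smooth surface in $\R^3$ are considered. A matrix-valued
gauge transformation removes the jump condition, and one pointwise inequality then gives
an a priori estimate. From this estimate it is deduced, without boundary integral
operators or elliptic boundary theory, that $A_\eta$ is self-adjoint, has the same
essential spectrum as the free operator, and has finitely many eigenvalues in the gap.
This is a theorem of Behrndt, Exner, Holzmann, and Lotoreichik. Their trace class result
and their nonrelativistic limit, with the rate $1/c$, are recovered as well.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

An electric potential concentrated in a thin layer is commonly modeled by a
$\delta$-interaction on a surface. For Schr\"odinger operators such a model is easy to
handle with quadratic forms. Dirac operators are not semibounded, and already their
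self-adjointness is usually obtained from singular integral operators or from the theory
of elliptic boundary value problems. The aim of this paper is to show that for
electrostatic interactions of noncritical strength integration by parts is enough.

We set $\hbar=1$ and write $m>0$ for the mass and $c>0$ for the speed of light. The
expression
\[
  D:=-ic\,\alpha\cdot\nabla+mc^2\beta
\]
defines on $H^1:=H^1(\R^3;\CC^4)$ the free Dirac operator $A_0$, a self-adjoint operator
in $L^2(\R^3;\CC^4)$ with spectrum $(-\infty,-mc^2]\cup[mc^2,\infty)$. Let
$\Omega_+\subset\R^3$ be a bounded $C^\infty$-domain with boundary $\Sigma$ and outer
unit normal $\nu$, let $\Omega_-:=\R^3\setminus\overline{\Omega_+}$, and put
$\cH^1:=H^1(\Omega_+;\CC^4)\oplus H^1(\Omega_-;\CC^4)$. Derivatives of $f\in\cH^1$ are
always taken in $\Omega_+$ and $\Omega_-$ separately, and $f_\pm$ are the two traces of
$f$ on $\Sigma$. With
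\[
  \Gamma_0f:=ic\,(\alpha\cdot\nu)(f_+-f_-),\qquad \Gamma_1f:=\tfrac12(f_++f_-),
\]
the formal sum $D+\eta\delta_\Sigma$, $\eta\in\R$, is realized by the operator
\begin{equation}\label{def_A}
  A_\eta f:=Df,\qquad
  \dom A_\eta:=\{f\in\cH^1:\Gamma_0f+\eta\Gamma_1f=0\}.
\end{equation}
In \cite{AMV14,BEHL18} the same jump condition is imposed on an a priori larger class of
functions. For $\eta\ne\pm2c$ this gives the same operator, as we check in
Proposition~\ref{prop_same}.

The operator $A_\eta$ was studied for spheres in \cite{DES89} and for general surfaces by
Arrizabalaga, Mas, and Vega \cite{AMV14,AMV15}. The three theorems below are the main
results of Behrndt, Exner, Holzmann, and Lotoreichik \cite{BEHL18}; the self-adjointness
goes back to \cite{AMV14}. The proofs there, as well as the later treatments in
\cite{BEHL19,BH20,BHSS22,OV18}, use a Cauchy type singular integral operator $M$ on
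$\Sigma$. For smooth $\Sigma$ their decisive step is that $M^2-(2c)^{-2}$, or the
anticommutator of $M$ and $\alpha\cdot\nu$, is compact or smoothing. The shortest proof of
this kind known to us is in \cite{BEHL19}, and it takes the required mapping properties
from \cite{BH20,OV18}. A second route to self-adjointness leads through the general theory
of elliptic boundary value problems; see \cite{GUV24,R21}.

Our argument needs neither tool. If $\eta=2c\tan(\theta/2)$, the jump condition reads
\[
  e^{-i\theta\alpha\cdot\nu/2}f_+=e^{i\theta\alpha\cdot\nu/2}f_- .
\]
Hence $f$ becomes an element of $H^1$ when it is rotated in opposite directions on the two
sides of $\Sigma$. The transformed operator has discontinuous coefficients, but the
discontinuity sits in a single term of relative size
$|\sin\theta|=4c|\eta|/(4c^2+\eta^2)$. This number is less than one exactly for
$\eta\neq\pm2c$, and then the term is absorbed by the Cauchy--Schwarz inequality. The
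resulting estimate, a Neumann series, and Rellich's theorem give the principal result.

\begin{thm}\label{thm_1}
Let $\eta\in\R\setminus\{\pm2c\}$. Then $A_\eta$ is self-adjoint,
\[
  \sigma_{\rm ess}(A_\eta)=(-\infty,-mc^2]\cup[mc^2,\infty),
\]
and the spectral subspace of $A_\eta$ for $[-mc^2,mc^2]$ is finite-dimensional. In
particular, $A_\eta$ has finitely many eigenvalues in $(-mc^2,mc^2)$, counted with
multiplicities.
\end{thm}

In \cite{BEHL18} self-adjointness is derived from the invertibility of a boundary operator.
Here the order is reversed: the invertibility, the Krein type formula, and the
Birman--Schwinger principle of \cite[Theorem~4.4]{BEHL18} follow from Theorem~\ref{thm_1}.
A count of singular values, in which we follow \cite{BEHL18}, then yields the second
result, together with the trace formula \eqref{trace_formula}.

\begin{thm}\label{thm_2}
Let $\eta\in\R\setminus\{\pm2c\}$ and $\lambda\in\rho(A_\eta)\cap\rho(A_0)$. Then
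$(A_\eta-\lambda)^{-3}-(A_0-\lambda)^{-3}$ is of trace class.
\end{thm}

The third result compares $A_\eta$ with the Schr\"odinger operator $-\Delta_\eta$ given
formally by $-\frac1{2m}\Delta+\eta\delta_\Sigma$. Our a priori estimate is uniform as
$c\to\infty$, so the comparison can be made in the weak formulation, and no resolvent
kernels have to be estimated.

\begin{thm}\label{thm_3}
Let $\eta\in\R$, $\lambda\in\CC\setminus\R$, and $P_+:=\frac12(I+\beta)$. Then there is a
constant $C$ such that for all $c>0$ with $2c\ne|\eta|$
\[
  \bigl\|(A_\eta-mc^2-\lambda)^{-1}-(-\Delta_\eta-\lambda)^{-1}P_+\bigr\|\le\frac Cc .
\]
\end{thm}

Several ingredients have predecessors. Scalar gauge functions that jump across $\Sigma$
were used by Mas \cite{M17}, where one finds Lemma~\ref{lem_gauge}~(ii); the corresponding
isospectral relation is in \cite{AMV15}. Matrix multipliers that turn one boundary or
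transmission condition into another appear in \cite{BFSV17,DP26}, and the angle $\theta$
is familiar from the approximation by squeezed potentials \cite{MP18,S89}. Counting the
eigenvalues in the gap by means of $\|A_\eta f\|^2$ and $H^1$-regularity is an idea from
\cite{HOP18,BEHL19}. The combination of a pointwise inequality with the method of
continuity is modeled on Cordes' treatment of elliptic equations with rough coefficients
\cite{C56}. What we have not found in the literature is the proof of
Proposition~\ref{prop_apriori} by a two-sided rotation, and its use for
Theorems~\ref{thm_1} and~\ref{thm_3}.

Section~\ref{sec_gauge} contains the gauge transformation and the a priori estimate, and
the proof of Theorem~\ref{thm_1} is completed in Section~\ref{sec_spectrum}.
Sections~\ref{sec_Krein} and~\ref{sec_limit} are independent of each other and treat
Theorems~\ref{thm_2} and~\ref{thm_3}, respectively.

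\subsection*{Notations}
In terms of the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$ we have
\[
  \alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad
  \beta=\begin{pmatrix}I&0\\0&-I\end{pmatrix},
\]
where $I$ always denotes an identity. These four matrices are Hermitian, anticommute
pairwise, and have square $I$. We write $\alpha\cdot x=\sum_j\alpha_jx_j$. The inner
products of $\CC^4$, $L^2(\R^3)$, and $L^2(\Sigma)$ are $\langle\cdot,\cdot\rangle$,
$(\cdot,\cdot)$, and $(\cdot,\cdot)_\Sigma$; they are linear in the first entry. The
$L^2$-norms over $\R^3$, $\Sigma$, and a ball $B$ are $\|\cdot\|$, $\|\cdot\|_\Sigma$, and
$\|\cdot\|_B$. Target spaces are mostly omitted, and the constant $C$ may change from line
to line. By Plancherel's theorem $\|\alpha\cdot\nabla g\|=\|\nabla g\|$ for $g\in H^1$.

\section{A gauge transformation and an a priori estimate}\label{sec_gauge}

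In this section we map $\dom A_\eta$ onto $H^1$ and prove the estimate on which the paper
rests. Using a tubular neighborhood of $\Sigma$, fix $n\in C_c^\infty(\R^3;\R^3)$ and
$\chi\in C_c^\infty(\R^3;[0,1])$ such that
\[
  n=\nu\ \text{ and }\ \chi=1\ \text{ on }\Sigma,\qquad |n|=1\ \text{ on }\supp\chi ,
\]
and fix an open ball $B\supset\overline{\Omega_+}\cup\supp\chi$. Let $N:=\alpha\cdot n$,
let $\varepsilon:=\pm1$ in $\Omega_\pm$, and define
\[
  U_\theta:=\exp\bigl(\tfrac i2\,\varepsilon\theta\chi N\bigr),\qquad|\theta|<\pi .
\]
These matrices are unitary, $U_\theta^*=U_{-\theta}$, and $U_\theta=I$ outside
$\supp\chi$. On either side of $\Sigma$ they are smooth in $(\theta,x)$ up to the
boundary. Hence multiplication by $U_\theta$ is a bounded bijection in $L^2(\R^3)$ and in
$\cH^1$, and it is Lipschitz continuous in $\theta$ in both operator norms.

\begin{lem}\label{lem_gauge}
The following assertions hold for $\eta\in\R$.
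\begin{itemize}
\item[\rm(i)] If $\theta=2\arctan\frac\eta{2c}$, then $\dom A_\eta=U_\theta H^1$.
\item[\rm(ii)] If $\eta\neq0$, then $A_\eta$ and $A_{-4c^2/\eta}$ are unitarily equivalent.
\end{itemize}
\end{lem}

\begin{proof}
(i) For $f\in\cH^1$ the traces of $U_\theta^*f$ are
$\cos\frac\theta2\,(I\mp\frac{i\eta}{2c}N)f_\pm$. Their difference is
$\frac1{ic}\cos\frac\theta2\,N(\Gamma_0f+\eta\Gamma_1f)$, and it vanishes if and only if
$U_\theta^*f\in H^1$.

(ii) The unitary map $f\mapsto\varepsilon f$ commutes with $D$ on $\cH^1$. Since
$\Gamma_0(\varepsilon f)=2icN\Gamma_1f$ and $\Gamma_1(\varepsilon f)=\frac1{2ic}N\Gamma_0f$,
it maps $\dom A_\eta$ onto $\dom A_{-4c^2/\eta}$.
\end{proof}

By (ii) it suffices to study $|\eta|<2c$, that is, $|\theta|<\frac\pi2$.

\begin{prop}\label{prop_apriori}
Let $0\le\theta_0<\frac\pi2$. Then there is a constant $C$, depending only on $\theta_0$,
$n$, and $\chi$, such that
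\begin{equation}\label{apriori}
  \|\nabla f\|\le C\bigl(\|\alpha\cdot\nabla f\|+\|f\|_B\bigr),
  \qquad f\in U_\theta H^1,\quad|\theta|\le\theta_0 .
\end{equation}
\end{prop}

\begin{proof}
By density we may assume that $f=U_\theta g$ with $g\in C_c^\infty(\R^3;\CC^4)$. Put
$\vartheta:=\theta\chi$ and $\tau_j:=\alpha_j-n_jN$, and split $\alpha\cdot\nabla g=X+Y$
into its normal and tangential parts
\[
  X:=\sum_jn_jN\partial_jg,\qquad Y:=\sum_j\tau_j\partial_jg .
\]
On $\supp\chi$ we have $N^2=I$ and $N\tau_j=-\tau_jN$, and elsewhere $\vartheta=0$. Thus
$NU_\theta=U_\theta N$ and $\tau_jU_\theta=U_\theta^*\tau_j$, and the product rule gives
in $\R^3\setminus\Sigma$
\begin{equation}\label{transformed}
  U_\theta^*(\alpha\cdot\nabla f)=Z+Vg,\qquad Z:=X+e^{-i\varepsilon\vartheta N}Y,
\end{equation}
where $V:=U_\theta^*\sum_j\alpha_j\partial_jU_\theta$ is supported in $B$ and bounded
uniformly in $\theta$.

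The matrix $e^{-i\varepsilon\vartheta N}=\cos\vartheta\,I-i\varepsilon\sin\vartheta\,N$ is
unitary, so $2|X||Y|\le|X|^2+|Y|^2$ yields the pointwise bound
\begin{equation}\label{pointwise}
\begin{split}
  |Z|^2&=|X|^2+|Y|^2+2\cos\vartheta\Re\langle X,Y\rangle
          -2\sin\vartheta\Re\langle X,i\varepsilon NY\rangle\\
       &\ge(1-|\sin\vartheta|)\bigl(|X|^2+|Y|^2\bigr)+2\cos\vartheta\Re\langle X,Y\rangle\\
       &=(1-|\sin\vartheta|)\,|\alpha\cdot\nabla g|^2+2\omega\Re\langle X,Y\rangle
\end{split}
\end{equation}
with $\omega:=\cos(\theta\chi)+\sin(|\theta|\chi)-1$. The discontinuous function
$\varepsilon$ has disappeared: $\omega$ is smooth on $\R^3$ and vanishes outside
$\supp\chi$. Using $N\tau_j=-\tau_jN$ once more, we find
\[
  2\omega\Re\langle X,Y\rangle=\sum_{j,k}\langle b_{jk}\partial_jg,\partial_kg\rangle,
  \qquad b_{jk}:=\omega\,(n_j\tau_k-n_k\tau_j)N=-b_{kj}.
\]
When we integrate by parts in $\R^3$, the second derivatives of $g$ cancel by antisymmetry.
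Therefore
\[
  \Bigl|\int_{\R^3}2\omega\Re\langle X,Y\rangle\,dx\Bigr|
  =\Bigl|\sum_{j,k}\bigl((\partial_kb_{jk})\partial_jg,g\bigr)\Bigr|
  \le C\|\nabla g\|\,\|g\|_B .
\]
Since $\|\alpha\cdot\nabla g\|=\|\nabla g\|$, integration of \eqref{pointwise} now shows
\[
  (1-\sin\theta_0)\|\nabla g\|^2\le\|Z\|^2+C\|\nabla g\|\,\|g\|_B ,
\]
and hence $\|\nabla g\|\le C(\|Z\|+\|g\|_B)$. This implies \eqref{apriori}, because
$\|g\|_B=\|f\|_B$, $\|\nabla f\|\le\|\nabla g\|+C\|f\|_B$, and
$\|Z\|\le\|\alpha\cdot\nabla f\|+C\|f\|_B$ by \eqref{transformed}.
\end{proof}

\section{Self-adjointness and the spectrum of $A_\eta$}\label{sec_spectrum}

In this section we prove Theorem~\ref{thm_1}. We first note three consequences of the
divergence theorem in $\Omega_\pm$. The first one is Green's identity
\begin{equation}\label{Green}
  (Df,h)-(f,Dh)=(\Gamma_1f,\Gamma_0h)_\Sigma-(\Gamma_0f,\Gamma_1h)_\Sigma,
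  \qquad f,h\in\cH^1;
\end{equation}
indeed, both sides equal $(-icNf_+,h_+)_\Sigma-(-icNf_-,h_-)_\Sigma$. It shows that
$A_\eta$ is symmetric. Next, take $f\in\dom A_\eta$ and $h=\beta f$ in \eqref{Green}. As
$\beta$ anticommutes with the $\alpha_j$, we have
$\Gamma_0h=-\beta\Gamma_0f=\eta\beta\Gamma_1f$ and obtain
\begin{equation}\label{beta}
  \Re(-ic\,\alpha\cdot\nabla f,\beta f)=\eta\,(\Gamma_1f,\beta\Gamma_1f)_\Sigma,
  \qquad f\in\dom A_\eta .
\end{equation}
Finally, the vector field $\chi|f|^2n$ gives the trace inequality
\begin{equation}\label{trace}
  \|\Gamma_1f\|_\Sigma^2\le C\|f\|_B\bigl(\|\nabla f\|+\|f\|_B\bigr),\qquad f\in\cH^1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_1}]
By Lemma~\ref{lem_gauge}~(ii) we may assume $|\eta|<2c$. Then
$\theta_0:=2\arctan\frac{|\eta|}{2c}<\frac\pi2$.

\emph{Self-adjointness.} For $|\theta|\le\theta_0$ let $L_\theta:=U_\theta^*DU_\theta$ with
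domain $H^1$. By Lemma~\ref{lem_gauge}~(i) this operator is unitarily equivalent to
$A_{2c\tan(\theta/2)}$. In particular it is symmetric, so
$\|(L_\theta\pm i)g\|^2=\|DU_\theta g\|^2+\|g\|^2$. Proposition~\ref{prop_apriori} and the
Lipschitz continuity of $U_\theta$ therefore provide a constant $C$ with
\[
  \|g\|_{H^1}\le C\|(L_\theta\pm i)g\|,\qquad
  \|(L_\theta-L_{\theta'})g\|\le C|\theta-\theta'|\,\|g\|_{H^1}
\]
for all $g\in H^1$ and $\theta,\theta'\in[-\theta_0,\theta_0]$. If
$L_\theta\pm i\colon H^1\to L^2(\R^3)$ is bijective and $|\theta-\theta'|<C^{-2}$, then
$L_{\theta'}\pm i$ is bijective by a Neumann series. Starting from the self-adjoint
operator $L_0=A_0$, we reach $\pm\theta_0$ in finitely many steps. Hence $A_\eta$ is
self-adjoint.

\emph{The spectrum in the gap.} Let $\mathcal E\subset\dom A_\eta$ be the spectral subspace
for $[-mc^2,mc^2]$. For $f\in\mathcal E$ the spectral theorem and \eqref{beta} give
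\[
  0\ge\|A_\eta f\|^2-m^2c^4\|f\|^2
   =c^2\|\alpha\cdot\nabla f\|^2+2mc^2\eta\,(\Gamma_1f,\beta\Gamma_1f)_\Sigma .
\]
Thus $\|\alpha\cdot\nabla f\|^2\le2m|\eta|\,\|\Gamma_1f\|_\Sigma^2$. By \eqref{apriori} and
\eqref{trace} we get $\|\nabla f\|^2\le C\|f\|_B(\|\nabla f\|+\|f\|_B)$, and therefore
\[
  \|\nabla f\|\le C\|f\|_B,\qquad f\in\mathcal E .
\]
If $f\in\mathcal E$ vanishes in $B$, it follows that $f$ is constant outside $B$, and so
$f=0$. Thus $\|\cdot\|_B$ is a norm on $\mathcal E$. Its unit ball is precompact by
Rellich's theorem in $\Omega_+$ and in $B\cap\Omega_-$. Hence $\dim\mathcal E<\infty$, and
in particular $\sigma_{\rm ess}(A_\eta)$ does not meet $(-mc^2,mc^2)$.

\emph{The essential spectrum.} Let $\lambda\in\R$ with $|\lambda|\ge mc^2$. The matrix
$c\,\alpha\cdot\xi+mc^2\beta$ has the eigenvalues $\pm(c^2|\xi|^2+m^2c^4)^{1/2}$, so for a
suitable $\xi\in\R^3$ it has an eigenvector $a$ with eigenvalue $\lambda$. Take
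$0\ne\zeta\in C_c^\infty(\R^3\setminus\{0\})$ and put
$f_k(x):=k^{-3/2}\zeta(x/k)e^{i\xi\cdot x}a$. For large $k$ these functions vanish in $B$
and so belong to $\dom A_\eta$. They have constant norm, tend weakly to zero, and satisfy
$\|(A_\eta-\lambda)f_k\|=O(1/k)$. Hence $\lambda\in\sigma_{\rm ess}(A_\eta)$.
\end{proof}

\section{The resolvent formula and the trace class property}\label{sec_Krein}

In this section we connect \eqref{def_A} with the setting of \cite{BEHL18} and prove
Theorem~\ref{thm_2}. Throughout, $\eta\in\R\setminus\{\pm2c\}$. For $\lambda\in\rho(A_0)$
let
\[
  \gamma(\lambda):=\bigl(\Gamma_1(A_0-\overline\lambda)^{-1}\bigr)^*
  \colon L^2(\Sigma)\to L^2(\R^3).
\]
This is the layer potential whose kernel is that of $(A_0-\lambda)^{-1}$. The definition
of the operator in \cite{BEHL18} involves also the principal value integral operator $M$
on $\Sigma$ with the kernel of $A_0^{-1}$. We need only the classical facts that give this
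definition its meaning: \emph{$M$ is bounded and self-adjoint in $L^2(\Sigma)$, and
$M\varphi$ is almost everywhere the mean of the two nontangential limits of
$\gamma(0)\varphi$}; see \cite[Lemmas~3.3 and~3.7]{AMV14}. The Weyl function of
\cite{BEHL18} is
\[
  M(\lambda):=M+\lambda\gamma(0)^*\gamma(\lambda),\qquad\lambda\in\rho(A_0).
\]
The resolvent identity gives
\begin{equation}\label{gamma}
  \gamma(\lambda)=\gamma(0)+\lambda A_0^{-1}\gamma(\lambda)
  =\bigl(I+\lambda(A_0-\lambda)^{-1}\bigr)\gamma(0),
\end{equation}
and hence $M(\lambda)^*=M(\overline\lambda)$ and
$M'(\lambda)=\gamma(\overline\lambda)^*\gamma(\lambda)$. Moreover, $M(\lambda)-M$ maps
$L^2(\Sigma)$ into $H^{1/2}(\Sigma)$, since $\gamma(0)^*=\Gamma_1A_0^{-1}$.

Inserting $h=(A_0-\overline\lambda)^{-1}F$ with arbitrary $F\in L^2(\R^3)$ in
\eqref{Green}, we obtain
\begin{equation}\label{repr}
  f=(A_0-\lambda)^{-1}(D-\lambda)f+\gamma(\lambda)\Gamma_0f,\qquad f\in\cH^1 .
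\end{equation}
By the trace theorem $(\Gamma_0,\Gamma_1)$ maps $\cH^1$ onto
$H^{1/2}(\Sigma)\times H^{1/2}(\Sigma)$. So \eqref{repr} shows that $\gamma(\lambda)$ is an
isomorphism from $H^{1/2}(\Sigma)$ onto
$\mathcal N_\lambda:=\{f\in\cH^1:Df=\lambda f\}$, with inverse $\Gamma_0$. The traces of a
function in $\cH^1$ are almost everywhere its limits along the normals. Together with
\eqref{gamma} this yields
\begin{equation}\label{Weyl}
  \Gamma_0\gamma(\lambda)\varphi=\varphi,\qquad
  \Gamma_1\gamma(\lambda)\varphi=M(\lambda)\varphi,\qquad\varphi\in H^{1/2}(\Sigma).
\end{equation}

\begin{prop}\label{prop_same}
The operator $A_\eta$ coincides with the operator $\widetilde A_\eta$ of
\cite[Definition~4.1]{BEHL18}, which is given by
$\widetilde A_\eta(h+\gamma(0)\varphi):=A_0h$ for all $h\in H^1$ and
$\varphi\in L^2(\Sigma)$ with $\varphi=-\eta(h|_\Sigma+M\varphi)$.
\end{prop}

\begin{proof}
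By \eqref{repr} and \eqref{Weyl} with $\lambda=0$ we have $A_\eta\subset\widetilde A_\eta$.
For $h,\varphi$ as in the statement the number
\[
  (A_0h,h+\gamma(0)\varphi)=(A_0h,h)+(h|_\Sigma,\varphi)_\Sigma
  =(A_0h,h)-\eta\bigl\|h|_\Sigma+M\varphi\bigr\|_\Sigma^2-(M\varphi,\varphi)_\Sigma
\]
is real. Thus $\widetilde A_\eta$ is a symmetric extension of the self-adjoint operator
$A_\eta$, and the two are equal.
\end{proof}

The next theorem contains the assertions of \cite[Theorem~4.4]{BEHL18} that are not already
part of Theorem~\ref{thm_1}. We put $M_0:=\sup\{\|M(\lambda)\|:-mc^2<\lambda<mc^2\}$. This
number is finite by \cite[Lemma~3.2]{AMV15}, although the proof does not use that.

\begin{thm}\label{thm_Krein}
The following assertions hold.
\begin{itemize}
\item[\rm(i)] For $\lambda\in\rho(A_\eta)\cap\rho(A_0)$ the operator $I+\eta M(\lambda)$
has a bounded inverse $\Theta(\lambda)$ on $L^2(\Sigma)$, and
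\begin{equation}\label{Krein}
  (A_\eta-\lambda)^{-1}=(A_0-\lambda)^{-1}
  -\eta\,\gamma(\lambda)\Theta(\lambda)\gamma(\overline\lambda)^* .
\end{equation}
\item[\rm(ii)] $\dim\ker(A_\eta-\lambda)=\dim\ker(I+\eta M(\lambda))$ for
$\lambda\in(-mc^2,mc^2)$.
\item[\rm(iii)] If $|\eta|<1/M_0$ or $|\eta|>4c^2M_0$, then $A_\eta$ has no spectrum in
$(-mc^2,mc^2)$.
\end{itemize}
\end{thm}

\begin{proof}
(i) We have $\cH^1=\dom A_\eta\dotplus\mathcal N_\lambda$, and $\Gamma_0+\eta\Gamma_1$ maps
$\cH^1$ onto $H^{1/2}(\Sigma)$ with kernel $\dom A_\eta$. Hence
$I+\eta M(\lambda)=(\Gamma_0+\eta\Gamma_1)\gamma(\lambda)$ has a bounded inverse
$\Theta(\lambda)$ on $H^{1/2}(\Sigma)$. The same holds for $\overline\lambda$, and
$(\Theta(\lambda)\varphi,\psi)_\Sigma=(\varphi,\Theta(\overline\lambda)\psi)_\Sigma$. So
$\Theta(\lambda)$ extends boundedly to $H^{-1/2}(\Sigma)$ by duality, and to $L^2(\Sigma)$
by interpolation. By density it inverts $I+\eta M(\lambda)$ in $L^2(\Sigma)$. For
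$f=(A_\eta-\lambda)^{-1}F$ we apply $\Gamma_0+\eta\Gamma_1$ to \eqref{repr} and find
$0=\eta\gamma(\overline\lambda)^*F+(I+\eta M(\lambda))\Gamma_0f$. Solving for $\Gamma_0f$
turns \eqref{repr} into \eqref{Krein}.

(ii) By \eqref{Weyl}, $\gamma(\lambda)$ maps $\ker(I+\eta M(\lambda))\cap H^{1/2}(\Sigma)$
bijectively onto $\ker(A_\eta-\lambda)$. Every $\varphi\in\ker(I+\eta M(\lambda))$ lies in
$H^{1/2}(\Sigma)$, because $\varphi=\eta\,\Theta(i)(M(i)-M(\lambda))\varphi$.

(iii) The first case follows from (ii) and Theorem~\ref{thm_1}. Lemma~\ref{lem_gauge}~(ii)
reduces the second case to the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_2}]
Let us say that a compact operator has weight $a>0$ if its $j$-th singular value is
$O(j^{-a})$, and that every bounded operator has weight $0$. By Ky Fan's inequalities,
weights add under products and are preserved under sums. By Weyl's law for the
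Laplace--Beltrami operator, the embedding $H^r(\Sigma)\to L^2(\Sigma)$ has weight $r/2$.

Write $\gamma^\sharp(\lambda):=\gamma(\overline\lambda)^*$. Its $k$-th derivative
$k!\,\Gamma_1(A_0-\lambda)^{-k-1}$ is bounded from $L^2(\R^3)$ to $H^{k+1/2}(\Sigma)$. Hence
the $k$-th derivatives of $\gamma^\sharp$ and $\gamma$ have weight $\frac k2+\frac14$. From
$\Theta'=-\eta\,\Theta\gamma^\sharp\gamma\,\Theta$ we see that $\Theta'$ and $\Theta''$ have
weights $\frac12$ and $1$. Differentiating \eqref{Krein} twice gives
\[
  (A_\eta-\lambda)^{-3}-(A_0-\lambda)^{-3}
  =-\eta\sum_{j+k+l=2}\frac{\gamma^{(j)}\,\Theta^{(k)}\,(\gamma^\sharp)^{(l)}}{j!\,k!\,l!} .
\]
Every summand has weight $\frac32$ and is therefore of trace class.
\end{proof}

If the first factor of a summand is moved to the end, the weight is still $\frac32$ and the
trace does not change. Since $\gamma^\sharp\gamma=M'$, we obtain the formula
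\begin{equation}\label{trace_formula}
  \tr\bigl[(A_\eta-\lambda)^{-3}-(A_0-\lambda)^{-3}\bigr]
  =-\frac\eta2\tr\frac{d^2}{d\lambda^2}\bigl[(I+\eta M(\lambda))^{-1}M'(\lambda)\bigr]
\end{equation}
of \cite[Theorem~4.6]{BEHL18}. As noted there, Theorem~\ref{thm_2} implies by
\cite[Chapter~0, Theorem~8.2]{Y10} the existence and completeness of the wave operators for
$\{A_\eta,A_0\}$, and with it the unitary equivalence of the absolutely continuous parts.

\section{The nonrelativistic limit}\label{sec_limit}

In this section we derive Theorem~\ref{thm_3} from Proposition~\ref{prop_apriori}. By
definition, $-\Delta_\eta$ is the self-adjoint operator associated with the form
\[
  \mathfrak b_\eta[v,\psi]:=\frac1{2m}(\nabla v,\nabla\psi)
  +\eta\,(v|_\Sigma,\psi|_\Sigma)_\Sigma,\qquad v,\psi\in H^1(\R^3),
\]
which is closed and semibounded by \eqref{trace}. Both the form and the operator act
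componentwise on vector-valued functions. We put $p:=-i\sum_j\sigma_j\partial_j$ and note
that $(pv,p\psi)=(\nabla v,\nabla\psi)$ for $v,\psi\in H^1(\R^3;\CC^2)$.

\begin{proof}[Proof of Theorem~\ref{thm_3}]
Both resolvents have norm at most $|\Im\lambda|^{-1}$, so it suffices to consider
$c\ge\max\{1,|\eta|\}$. Then $\theta:=2\arctan\frac\eta{2c}$ satisfies
$|\theta|\le|\eta|/c\le1$, and Proposition~\ref{prop_apriori} applies with $\theta_0=1$.
Let $F\in L^2(\R^3;\CC^4)$ with $\|F\|=1$, and put
\[
  f:=(A_\eta-mc^2-\lambda)^{-1}F,\qquad E:=(A_\eta-mc^2)f=F+\lambda f .
\]
We split $f=(u,w)^\top$, $F=(F_1,F_2)^\top$, and $E=(E_1,E_2)^\top$ into $\CC^2$-valued
components. All constants below are independent of $c$ and $F$. We have $\|f\|+\|E\|\le C$
and
\begin{equation}\label{system}
  E=-ic\,\alpha\cdot\nabla f-2mc^2(0,w)^\top .
\end{equation}

\emph{The lower component.} From \eqref{system} and \eqref{apriori} we get
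$\|\nabla f\|\le C(1+c\|w\|)$. Taking the inner product of \eqref{system} with $\beta f$
and using \eqref{beta} and \eqref{trace}, we find
\[
  2mc^2\|w\|^2=\Re(E,\beta f)-\eta\,(\Gamma_1f,\beta\Gamma_1f)_\Sigma
  \le C(1+\|\nabla f\|)\le C(1+c\|w\|).
\]
Consequently,
\begin{equation}\label{lower}
  \|w\|\le C/c\qquad\text{and}\qquad\|f\|_{\cH^1}\le C .
\end{equation}

\emph{The upper component.} Let $v\in H^1(\R^3;\CC^2)$ be the upper component of
$U_\theta^*f$. Since $U_0=I$ and $|\theta|\le C/c$, it follows from \eqref{lower} that
\begin{equation}\label{uv}
  \|u-v\|+\|\nabla(u-v)\|+\|\Gamma_1(u-v)\|_\Sigma\le C/c .
\end{equation}
For $\psi\in H^1(\R^3;\CC^2)$ the function $h=(\psi,0)^\top$ satisfies $\Gamma_0h=0$ and
$(D-mc^2)h=(0,c\,p\psi)^\top$. Hence \eqref{Green} gives
\[
  (F_1+\lambda u,\psi)=(cw,p\psi)+\eta\,(\Gamma_1u,\psi|_\Sigma)_\Sigma .
\]
The second row of \eqref{system} reads $cw=\frac1{2m}pu-\frac1{2mc}E_2$. We insert this and
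replace $u$ by $v$ with the help of \eqref{uv}. The result is
\[
  \bigl|\mathfrak b_\eta[v,\psi]-\lambda(v,\psi)-(F_1,\psi)\bigr|
  \le\frac Cc\,\|\psi\|_{H^1}.
\]
Now choose $\psi=(-\Delta_\eta-\overline\lambda)^{-1}G$ with $G\in L^2(\R^3;\CC^2)$. Then
$\|\psi\|_{H^1}\le C\|G\|$, and the left-hand side equals
$|(v-(-\Delta_\eta-\lambda)^{-1}F_1,G)|$. As $G$ is arbitrary,
\[
  \|v-(-\Delta_\eta-\lambda)^{-1}F_1\|\le C/c .
\]
Together with \eqref{lower} and \eqref{uv} this shows
$\|f-(-\Delta_\eta-\lambda)^{-1}P_+F\|\le C/c$.
\end{proof}

\begin{remark}
Sections~\ref{sec_gauge}, \ref{sec_spectrum}, and~\ref{sec_limit} use only first
derivatives of $n$. The proofs of Theorems~\ref{thm_1} and~\ref{thm_3} therefore apply also
to $C^2$-surfaces, which is the setting of \cite{BEHL19}.
\end{remark}

\end{document}
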